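\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{sublemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Lrm{\mathrm{L}}
\newcommand\Mrm{\mathrm{M}}
\newcommand\Vrm{\mathrm{V}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Balg{\mathbb{B}}
\newcommand\Calg{\mathbb{C}}
\newcommand\ZF{\mathsf{ZF}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\AC{\mathsf{AC}}
\newcommand\GCH{\mathsf{GCH}}
\newcommand\HOD{\mathrm{HOD}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\Add{\mathrm{Add}}
\newcommand\dom{\operatorname{dom}}
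\newcommand\rest{\upharpoonright}
\newcommand\powerset{\mathcal{P}}
\newcommand\seq[1]{\langle #1 \rangle}

\title{The $\omega$-th inner mantle from one Easton product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives short proofs of two theorems of Williams: $(A)$ the
$\omega$-th inner mantle can fail to be definable; and $(B)$ it can be a
definable model of $\ZF + \neg\AC$. Both examples are inner models of the
extension of $\Lrm$ by a standard Easton product. In these models, taking the
mantle amounts to taking a derivative of a partial order on the ordinals, and
each theorem follows by choosing a suitable order.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{ground} of the universe is an inner model $W$ of $\ZFC$ such that
$\Vrm = W[g]$ for some $W$-generic filter $g$ on a poset in $W$. By the theorem
of Laver \cite{laver} and Woodin \cite{woodin}, one formula defines all the
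grounds as its parameter varies. Their intersection, the \emph{mantle} $\Mrm$
of Fuchs, Hamkins, and Reitz \cite{fhr}, is therefore definable, and by Usuba's
work \cite{usuba} it satisfies $\ZFC$. It has a mantle of its own, which may be
smaller, and so the construction can be repeated.

\begin{definition}
The \emph{inner mantles} up to stage $\omega$ are $\Mrm^0 = \Vrm$, the mantle
$\Mrm^{k+1}$ of $\Mrm^k$, and $\Mrm^\omega = \bigcap_{k<\omega} \Mrm^k$.
\end{definition}

Answering questions from \cite{fhr}, Williams \cite{williams} showed that both
definability and choice can be lost at the limit. Throughout, definitions may
use parameters.

\begin{maintheorem}[Williams] \label{main:definable}
If $\ZFC$ has a model, then it has a model $N$ in which $(\Mrm^\omega)^N$ is
not definable. If $\ZFC$ has a transitive model, then $N$ can be chosen
transitive.
\end{maintheorem}

\begin{maintheorem}[Williams] \label{main:choice}
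If $\ZFC$ has a model, then it has a model $N$ in which $(\Mrm^\omega)^N$ is a
definable inner model of $\ZF$ with no well-order of its reals. If $\ZFC$ has a
transitive model, then $N$ can be chosen transitive.
\end{maintheorem}

Since $N$ may be $\omega$-nonstandard, let me be precise. Following
\cite[Section 6]{fhr}, a \emph{uniform presentation} is a single class whose
sections, indexed by the $\omega$ of the model, obey the recursion for the
$\Mrm^k$. In Main Theorem~\ref{main:choice} there is a definable uniform
presentation and $\Mrm^\omega$ is its intersection. In Main
Theorem~\ref{main:definable} there is no definable uniform presentation, and
the intersection of the $\Mrm^k$ over standard $k$ is not definable either.

The only earlier proofs I know are those in \cite{williams}. They adapt the
constructions of Harrington and of McAloon \cite{mcaloon74} for the iterated
$\HOD$ sequence, for which see \cite{zadrozny}. They iterate self-encoding
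forcings along class-sized trees. Main Theorem~\ref{main:definable} further
requires, for each formula, alternating layers of coding and overwriting which
simulate its quantifiers.

The proofs here use no iterated forcing, and they rest on two observations. The
first is that the coding can be done after the forcing is over. We add Cohen
sets at all regular cardinals and pass to an inner model by erasing some of
them, with a partial order saying which parts code which. Taking the mantle
then keeps the points of the order which have unboundedly many points above
them. The second observation is that this operation already computes truth, so
nothing needs to be overwritten. Applied $n$ times to the order
$\Lrm_\alpha \prec_{\Sigma_n} \Lrm_\beta$, it leaves exactly the $\alpha$ with
$\Lrm_\alpha \prec_{\Sigma_n} \Lrm$, and after that it removes nothing.

Several ideas are borrowed. From \cite{williams}, and through it from
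Harrington and McAloon, I keep the two goals: to put the truth predicate of
$\Lrm$ into $\Mrm^\omega$, and to strip columns one at a time from a grid of
Cohen reals. Coding by the $\GCH$ pattern goes back to McAloon
\cite{mcaloon71}. Computing a mantle by coding cofinally often and splitting
off set-sized factors is the method of \cite{fhr}. Reitz and Williams \cite{rw}
analyze their iteration as a projection of a ground model product, and the
order in Section~\ref{sec:choice} copies the way they interleave coordinates.
The order in Section~\ref{sec:definable} is a version for $\Lrm$ of Friedman's
stability predicate \cite{stable}. Its use is analogous to the theorem of
Kreisel, Shoenfield, and Wang \cite{ksw} that iterating ``there are infinitely
many'' exhausts the arithmetical hierarchy.

Section~\ref{sec:coding} builds the models and computes their mantles.
Sections~\ref{sec:choice} and~\ref{sec:definable}, which can be read in either
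order, prove Main Theorems~\ref{main:choice} and~\ref{main:definable}. The last
section contains remarks not needed for either.

\section{Coding sets into inner mantles by erasing} \label{sec:coding}

Fix a countable model of $\ZFC + \Vrm = \Lrm$ and call it $\Lrm$. Any model of
$\ZFC$ yields one, as an elementary submodel of its constructible universe. A
transitive model yields a transitive one by collapsing, and in that case all
the models below are transitive.

In $\Lrm$, let $\Pbb$ be the class of set-sized partial functions $p$ from
$\Ord$ to $2$ such that
\[
|\dom p \cap \kappa^{++}| < \kappa \quad\text{for every infinite regular } \kappa,
\]
ordered by reverse inclusion. Grouping each coordinate $\xi$ under the least
regular $\kappa$ with $\xi < \kappa^{++}$ shows that $\Pbb$ is the usual Easton
product of the posets $\Add(\kappa,\kappa^{++})$. Write $\Pbb \rest b$ for the
conditions with domain contained in $b$. Fix a generic filter, and identify it
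with the class $G \subseteq \Ord$ of coordinates given value $1$. We work in
$(\Lrm[G],\in,G)$. For a class $X$ of ordinals, $\Lrm[X]$ is the inner model
$\bigcup_\theta \Lrm[X \cap \theta]$ of $\ZFC$.

We need three textbook facts about forcing.

\begin{fact}[Easton \cite{easton}; see {\cite[Chapter 15]{jech}, \cite[Chapter 2]{friedman}}]
\label{fact:easton}
The forcing theorem holds for $\Pbb$. The structure $(\Lrm[G],\in,G)$ satisfies
$\ZFC$, with $G$ allowed in the schemata, and has the same cardinals and
cofinalities as $\Lrm$. Moreover:
\begin{enumerate}
\item[(a)] If $b \in \Lrm$ is a set of ordinals, then $G \cap b$ is generic for
$\Pbb \rest b$ over $\Lrm[G \setminus b]$.
\item[(b)] If $\kappa$ is a successor cardinal and $I = [\kappa^+,\kappa^{++})$,
then $\Lrm[G \cap I]$ contains an injection from $\kappa^{++}$ into
$\powerset(\kappa)$, while $\Lrm[G \setminus I] \models 2^\kappa = \kappa^+$.
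\end{enumerate}
\end{fact}

Here (a) is the product lemma. For (b), note that
$\Pbb \rest I \cong \Add(\kappa,\kappa^{++})$. The rest of $\Pbb$ is the
product of $\Pbb \rest \kappa^+$, which is $\kappa^+$-cc and of size
$\kappa^+$, with a $\mathord{\le}\kappa$-closed forcing. By Easton's lemma and
a count of nice names, it adds only $\kappa^+$ many subsets of $\kappa$.

\begin{fact}[Intermediate model theorem {\cite[Lemma 15.43]{jech}}]
\label{fact:intermediate}
If $W \subseteq U \subseteq W[g]$ are inner models of $\ZFC$ and $g$ is
set-generic over $W$, then $W$ is a ground of $U$.
\end{fact}

\begin{fact}[Essentially Solovay \cite{solovay}] \label{fact:solovay}
If $U \subseteq W$ are inner models of $\ZFC$ and $g$ is generic over $W$ for a
poset in $U$, then $U[g] \cap W = U$.
\end{fact}

\begin{proof}
Let $x \in U[g] \cap W$. By $\in$-induction we may assume $x \subseteq U$. Take
a name $\tau \in U$ for $x$ and a condition $p \in g$ which forces
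$\tau = \check x$ over $W$. Then
$x = \{ y \in U : p \Vdash \check y \in \tau \}$. Forcing for atomic formulae
is absolute between $U$ and $W$, so $x \in U$.
\end{proof}

Next we partition the ordinals into sets $B_\beta$ for $\beta \in \Ord$, called
\emph{blocks}. The first $\omega$ blocks divide $\omega_2$ into columns:
$B_n = \{ \omega \cdot \alpha + n : \alpha < \omega_2 \}$. For infinite $\beta$
let $B_\beta = [\lambda_\beta,\lambda_{\beta+1})$, where
$\lambda_\omega = \omega_2$, $\lambda_{\beta+1} = \lambda_\beta^{+\lambda_\beta}$,
and we take suprema at limits. For infinite $\beta$ and $\xi < \lambda_\beta$
put
\[
\kappa(\beta,\xi) = \lambda_\beta^{+(\xi+1)}
\qquad\text{and}\qquad
I(\beta,\xi) = [\kappa(\beta,\xi)^+,\kappa(\beta,\xi)^{++}).
\]
Thus $B_\beta$ contains pairwise disjoint intervals $I(\beta,\xi)$, one for
each ordinal $\xi$ in an earlier block. For classes $X$ and $S$ of ordinals,
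write $X_S = X \cap \bigcup_{\beta \in S} B_\beta$.

\begin{definition}
A \emph{coding order} is a transitive relation $\lhd$ on $\Ord$, definable in
$\Lrm$, such that $\alpha \lhd \beta$ implies that $\alpha < \beta$ and $\beta$
is infinite. Given a coding order, define $D \subseteq G$ by recursion on the
blocks. Say that $I(\beta,\xi)$ is \emph{erased} if
\[
\xi \in D \cap B_\alpha \text{ for some } \alpha \lhd \beta,
\]
and let $D \cap B_\beta$ be $G \cap B_\beta$ with the erased intervals removed.
The \emph{model associated with} $\lhd$ is $N = \Lrm[D]$.
\end{definition}

Nothing is erased below $\omega_2$. As an inner model of the form $\Lrm[X]$,
the model $N$ satisfies $\ZFC$. Like every model between $\Lrm$ and $\Lrm[G]$,
it has the same cardinals as $\Lrm$.

Call $S \subseteq \Ord$ \emph{closed} if it is definable in $\Lrm$ and
$\alpha \lhd \beta \in S$ implies $\alpha \in S$. The recursion computes
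$D \cap B_\beta$ from $G \cap B_\beta$ and the sets $D \cap B_\alpha$ for
$\alpha \lhd \beta$, using only parameters from $\Lrm$. Hence
$\Lrm[D_S] \subseteq \Lrm[G_S]$ for closed $S$. For the same reason, if
$S \subseteq T$ are closed and $T \setminus S$ is contained in a set
$E \in \Lrm$ of ordinals, then
\begin{equation} \label{eq:local}
\Lrm[D_S] \subseteq \Lrm[D_T] \subseteq \Lrm[D_S][G_E].
\end{equation}

The $\GCH$ pattern shows what has been erased.

\begin{lemma}[Decoding lemma] \label{lem:decode}
Let $S$ be closed, $\beta$ infinite, and $\xi < \lambda_\beta$. If
$\beta \in S$ and $I(\beta,\xi)$ is not erased, then $\Lrm[D_S]$ contains
$G \cap I(\beta,\xi)$ and violates the $\GCH$ at $\kappa(\beta,\xi)$. Otherwise
$\Lrm[D_S]$ satisfies the $\GCH$ at $\kappa(\beta,\xi)$.
\end{lemma}

\begin{proof}
Let $I = I(\beta,\xi)$. In the first case $G \cap I = D_S \cap I$. In the
second, the recursion for $D_S$ either never consults $B_\beta$, or erases $I$
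on the basis of earlier blocks. Either way it gives the same result when run on
$G \setminus I$ in place of $G$, so $\Lrm[D_S] \subseteq \Lrm[G \setminus I]$.
Since all these models have the same cardinals, both conclusions follow from
Fact~\ref{fact:easton}(b).
\end{proof}

Define the \emph{derivative} of a closed class $S$ to be
\[
S' = \{ \alpha : \alpha \lhd \beta \text{ for unboundedly many } \beta \in S \}.
\]
It is contained in $S$, and it is closed because $\lhd$ is transitive.

\begin{lemma}[Derivative lemma] \label{lem:derivative}
If $S$ is closed, then the mantle of $\Lrm[D_S]$ is $\Lrm[D_{S'}]$, and the
class $D_{S'}$ is definable in $\Lrm[D_S]$.
\end{lemma}

\begin{proof}
$(\supseteq)$ Let $W$ be a ground of $\Lrm[D_S]$, possibly $\Lrm[D_S]$ itself.
The two models agree about the $\GCH$ at all cardinals above the size $\delta$
of the forcing. For $\alpha \in S'$ let $\beta_\alpha$ be the least
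$\beta \in S$ with $\beta > \delta$ and $\alpha \lhd \beta$. This function is
definable in $\Lrm$. For $\alpha \in S'$ and $\xi \in B_\alpha$ we have
$\kappa(\beta_\alpha,\xi) > \delta$, so Lemma~\ref{lem:decode} gives
\[
\xi \in D \iff I(\beta_\alpha,\xi) \text{ is erased}
\iff W \text{ satisfies the } \GCH \text{ at } \kappa(\beta_\alpha,\xi).
\]
Thus $D_{S'}$ is definable in $W$, and $\Lrm[D_{S'}] \subseteq W$.

$(\subseteq)$ Let $x$ be in the mantle of $\Lrm[D_S]$. Take $\theta$ so large
that $x \in \Lrm[D_T]$ for the closed class $T = S' \cup (S \cap \theta)$, and
let
\[
E = \{ \beta \in S : \alpha \unlhd \beta \text{ for some } \alpha \in T \setminus S' \}.
\]
Each member of the set $T \setminus S'$ has only boundedly many members of $S$
above it in $\lhd$, so $E$ is a set in $\Lrm$. By transitivity $S \setminus E$
is closed, and since $S'$ is closed we have $S' \subseteq S \setminus E$.

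Put $W = \Lrm[D_{S \setminus E}]$. As $W \subseteq \Lrm[G_{S \setminus E}]$,
Fact~\ref{fact:easton}(a) shows that $G_E$ is generic over $W$ for a poset in
$\Lrm$. By \eqref{eq:local} we have $W \subseteq \Lrm[D_S] \subseteq W[G_E]$.
So $W$ is a ground of $\Lrm[D_S]$ by Fact~\ref{fact:intermediate}, and hence
$x \in W$. By \eqref{eq:local} again,
$x \in \Lrm[D_T] \subseteq \Lrm[D_{S'}][G_E]$. Since $\Lrm[D_{S'}] \subseteq W$,
Fact~\ref{fact:solovay} gives $x \in \Lrm[D_{S'}]$.
\end{proof}

From now on the inner mantles are those of $N$. Setting $S^0 = \Ord$ and
$S^{k+1} = (S^k)'$, we have shown that
\begin{equation} \label{eq:mantles}
\Mrm^k = \Lrm[D_{S^k}].
\end{equation}
It remains to choose the order.

\section{Losing the axiom of choice} \label{sec:choice}

For Main Theorem~\ref{main:choice} we arrange that the column $G \cap B_n$
survives exactly $n$ steps.

\begin{theorem} \label{thm:choice}
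Let $N$ be associated with the coding order given, for $n,m < \omega$, by
\[
\omega \cdot \alpha + n \lhd \omega \cdot \beta + m
\iff \alpha < \beta \text{ and } n > m.
\]
Then the inner mantles of $N$ have a definable uniform presentation, and
$\Mrm^\omega$ is an inner model of $\ZF$ in which $\powerset(\omega)$ cannot be
well-ordered.
\end{theorem}

\begin{proof}
The classes
$S^k = \{ \omega \cdot \alpha + n : \alpha \in \Ord,\ k \le n < \omega \}$ are
closed, are definable uniformly in $k$, and satisfy $S^0 = \Ord$ and
$(S^k)' = S^{k+1}$. So Lemma~\ref{lem:derivative} applies with $k$ as a
parameter, standard or not, and the models $\Mrm^k = \Lrm[D_{S^k}]$ form a
uniform presentation. By the same lemma, $\Mrm^j$ defines $D_{S^{j+1}}$, and
therefore defines $\seq{\Mrm^k : j \le k < \omega}$ and $\Mrm^\omega$. The case
$j = 0$ gives definability in $N$. It also follows that each
$\Vrm_\rho \cap \Mrm^\omega$ belongs to every $\Mrm^j$, hence to $\Mrm^\omega$.
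So the transitive class $\Mrm^\omega$ is almost universal and closed under the
G\"odel operations, which makes it an inner model of $\ZF$
\cite[Theorem 13.9]{jech}.

Let $U = \Lrm[G \setminus \omega_2]$ and $A_k = \bigcup_{k \le n < \omega} B_n$.
The set $G \cap \omega_2$ is generic over $U$ for $\Pbb \rest \omega_2$, whose
conditions are finite. Also
$\Mrm^k \subseteq \Lrm[G_{S^k}] \subseteq U[G \cap A_k]$. The next lemma is a
zero-one law, of a kind used for tail intersection models by Shani
\cite[Section 3]{shani}.

\begin{sublemma} \label{slem:bounded}
Every set of ordinals $X \in \Mrm^\omega$ belongs to $U[G \cap \gamma]$ for
some limit ordinal $\gamma < \omega_2$.
\end{sublemma}

\begin{proof}
We force over $U$ with $\Pbb \rest \omega_2$, and write $g$ for the generic
filter. For each $k$ choose a $(\Pbb \rest A_k)$-name $\tau_k \in U$ for $X$
and a condition $p_k \in g$ forcing $\tau_k = \tau_0$. As $\omega_2$ is
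regular, some limit $\gamma < \omega_2$ contains the domains of all the $p_k$.

Suppose $\xi \in X$, and let $q \in g$ force $\check\xi \in \tau_0$. Since $q$
is finite, its domain misses some $A_k$. Now $q \cup p_k$ forces
$\check\xi \in \tau_k$. This statement depends only on the coordinates in
$A_k$, so it is forced by $(q \cup p_k) \rest A_k = p_k \rest A_k$. Hence $p_k$
forces $\check\xi \in \tau_0$. It follows that
\[
X = \{ \xi : \text{some } p \in g \text{ with } \dom p \subseteq \gamma
\text{ forces } \check\xi \in \tau_0 \} \in U[G \cap \gamma]. \qedhere
\]
\end{proof}

If $\Mrm^\omega$ could well-order its reals, it would contain a set of ordinals
$X$ with $\powerset(\omega) \cap \Mrm^\omega \subseteq \Lrm[X]$. Take $\gamma$
as in Lemma~\ref{slem:bounded} and let $z = \{ n < \omega : \gamma + n \in G \}$.
This real is Cohen generic over $U[G \cap \gamma]$, so $z \notin \Lrm[X]$. But
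for every $k$ it differs only finitely from
$\{ n < \omega : \gamma + n \in D_{S^k} \} \in \Mrm^k$. So $z \in \Mrm^\omega$,
a contradiction.
\end{proof}

\section{Losing definability} \label{sec:definable}

Write $\prec_n$ for $\Sigma_n$-elementary substructure. The relation
$\Lrm_\alpha \prec_n \Lrm_\beta$ concerns only set-sized structures, so a
single formula defines it in the three variables $\alpha$, $\beta$, and $n$.

\begin{theorem} \label{thm:truth}
Let $N$ be associated with the coding order given, for $n,m < \omega$, by
\[
\omega \cdot \alpha + n \lhd \omega \cdot \beta + m
\iff 0 < \alpha < \beta,\ n = m, \text{ and } \Lrm_\alpha \prec_n \Lrm_\beta.
\]
Then the satisfaction relation of $\Lrm$, for standard formulae with arbitrary
parameters, is definable over $(\Mrm^\omega,\in)$.
\end{theorem}

\begin{proof}
In this proof $n$ and $k$ are standard. We first compute the derivatives.

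\begin{sublemma} \label{slem:correct}
If $\alpha > 0$ and $k \ge n$, then $\omega \cdot \alpha + n \in S^k$ if and
only if $\Lrm_\alpha \prec_n \Lrm$.
\end{sublemma}

\begin{proof}
$(\Leftarrow)$ The ordinals $\omega \cdot \alpha + n$ with
$\Lrm_\alpha \prec_n \Lrm$ form a $\lhd$-chain, which is unbounded by the
reflection theorem. An unbounded chain contained in $S$ is contained in $S'$,
so this chain is contained in every $S^k$.

$(\Rightarrow)$ As $S^k \subseteq S^n$, it is enough to show by induction on
$j \le n$ that $\omega \cdot \alpha + n \in S^j$ implies
$\Lrm_\alpha \prec_j \Lrm$ for all $\alpha > 0$. For $j = 0$ this is the
absoluteness of bounded formulae. Suppose $j < n$ and
$\omega \cdot \alpha + n \in S^{j+1}$. By the inductive hypothesis there are
unboundedly many $\beta$ with
\[
\Lrm_\alpha \prec_n \Lrm_\beta \prec_j \Lrm.
\]
Consider a statement $\exists \vec y\, \psi(\vec y,\vec a)$, where $\psi$ is
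$\Pi_j$ and $\vec a \in \Lrm_\alpha$. Choose $\beta$ as above, so large that
$\Lrm_\beta$ contains witnesses if $\Lrm$ does. The statement then has the same
truth value in $\Lrm$ as in $\Lrm_\beta$, and, since $j + 1 \le n$, the same in
$\Lrm_\beta$ as in $\Lrm_\alpha$.
\end{proof}

For a class $W$, let $K(W)$ consist of the infinite $\nu$ such that $W$
contains an injection from $\kappa(\nu,0)^{++}$ into $\powerset(\kappa(\nu,0))$.
The interval $I(\nu,0)$ is never erased, because $0 \in B_0$ and $0 \lhd \nu$
never holds. We apply Lemma~\ref{lem:decode} and \eqref{eq:mantles} to
$\nu = \omega \cdot \alpha + n$ with $\alpha > 0$. If
$\Lrm_\alpha \prec_n \Lrm$, then $\nu$ lies in every $S^k$. So
$\Lrm[G \cap I(\nu,0)] \subseteq \Mrm^\omega$, and $\nu \in K(\Mrm^\omega)$ by
Fact~\ref{fact:easton}(b). Otherwise $\nu \notin S^n$, and so
$\nu \notin K(\Mrm^n)$.

Thus, whenever $\Mrm^\omega \subseteq W \subseteq \Mrm^n$, we have
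$\omega \cdot \alpha + n \in K(W)$ if and only if $\Lrm_\alpha \prec_n \Lrm$.
By reflection, for every such $W$, every $\Sigma_n$ formula $\varphi$, and all
$\vec a \in \Lrm$,
\begin{equation} \label{eq:truth}
\Lrm \models \varphi(\vec a) \iff \exists \alpha\,
\bigl( \omega \cdot \alpha + n \in K(W),\ \vec a \in \Lrm_\alpha,
\text{ and } \Lrm_\alpha \models \varphi(\vec a) \bigr).
\end{equation}
The usual $\Sigma_1$ definition of $\Lrm$ works in any transitive class between
$\Lrm$ and $N$, and the cardinals involved can be computed in $\Lrm$. So for
$W = \Mrm^\omega$ the right side of \eqref{eq:truth} is a single formula over
$(\Mrm^\omega,\in)$ in the variables $n$, $\varphi$, and $\vec a$. Putting
formulae into prenex form gives the whole satisfaction relation.
\end{proof}

Main Theorem~\ref{main:definable} now follows by Tarski's diagonal argument.

\begin{corollary}
In the model $N$ of Theorem~\ref{thm:truth}, neither $\Mrm^\omega$ nor any
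uniform presentation of the inner mantles is definable.
\end{corollary}

\begin{proof}
Suppose that one of them is definable in $N$, and hence in $(\Lrm[G],\in,G)$.
Then \eqref{eq:truth} defines satisfaction for $\Lrm$ in $(\Lrm[G],\in,G)$ from
some parameter $c$. Here we take $W = \Mrm^\omega$ in the first case, and in
the second we take $W$ to be the $n$-th section $\Mrm^n$ of the presentation.

The forcing theorem assigns to each formula $\varphi(x)$ of the language
$\{\in,G\}$, in a primitive recursive way, a formula $\varphi^*(p,\sigma)$
which expresses $p \Vdash \varphi(\sigma)$ in $\Lrm$. And $\varphi(x)$ holds
just when $\Lrm \models \varphi^*(p,\sigma)$ for some name $\sigma$ for $x$ and
some $p$ in the generic filter. So there is one formula $\mathrm{Sat}$ such
that, for every standard $\varphi$,
\[
(\Lrm[G],\in,G) \models \forall x\,
\bigl( \varphi(x) \leftrightarrow \mathrm{Sat}(\ulcorner \varphi \urcorner,x,c) \bigr).
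\]
Let $\varphi(x)$ say that $x$ is a pair $(e,y)$ with $\neg\mathrm{Sat}(e,x,y)$.
For $x = (\ulcorner \varphi \urcorner,c)$ we get
$\varphi(x) \leftrightarrow \neg\varphi(x)$, a contradiction.
\end{proof}

\section{Closing remarks}

The construction works over every countable model of $\ZFC + \Vrm = \Lrm$,
whereas the undefinability argument in \cite{williams} starts from one whose
ordinals are all definable. The models in \cite{williams} are class forcing
extensions of $\Lrm$. The main theorems do not ask for this, but it holds here
too.

\begin{proposition}
The model $N$ associated with any coding order is a generic extension of $\Lrm$
by a definable class forcing.
\end{proposition}

\begin{proof}
In $\Lrm$, regard the Boolean completions $\Balg_\beta$ of the posets
$\Pbb \rest \lambda_\beta$ as an increasing chain of complete subalgebras, with
union $\Balg$. Let $\Calg_\beta$ be the complete subalgebra of $\Balg_\beta$
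generated by the Boolean values of ``$\xi \in D$'' for $\xi < \lambda_\beta$,
and let $\Calg = \bigcup_\beta \Calg_\beta$. The extension by $\Calg_\beta$ is
$\Lrm[D \cap \lambda_\beta]$, as in \cite[Corollary 15.42]{jech}, and $N$ is
the union of these models. So it suffices to show that each definable dense
class $\Delta \subseteq \Calg \setminus \{0\}$ is predense in $\Balg$.

Let $b \in \Balg_\beta$ be nonzero and let $\bar b$ be the least element of
$\Calg_\beta$ above it. Pick $c \in \Delta$ below $\bar b$, say
$c \in \Calg_\gamma$ with $\gamma > \beta$. Pick
$p \in \Pbb \rest \lambda_\beta$ and
$q \in \Pbb \rest [\lambda_\beta,\lambda_\gamma)$ with $p \wedge q \le c$.
Since $q$ is compatible with every nonzero element of $\Balg_\beta$, we have
$p \le \bar b$. Whether $c$ lies in the generic filter is computed absolutely
from $D \cap \lambda_\gamma$, and so from $D \cap \lambda_\beta$ and
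$G \cap [\lambda_\beta,\lambda_\gamma)$. Let $e \in \Calg_\beta$ be the Boolean
value of the assertion that $q$ forces, over $\Lrm[D \cap \lambda_\beta]$, that
this computation answers yes. Then $p \le e$ and $e \wedge q \le c$. So
$e \wedge \bar b \ne 0$, whence $e \wedge b \ne 0$ by the minimality of
$\bar b$. Therefore $0 \ne e \wedge b \wedge q \le b \wedge c$.
\end{proof}

Williams conjectures that both main theorems hold with any limit ordinal in
place of $\omega$. Lemma~\ref{lem:derivative} handles successor steps for any
closed class, but the conjectures also require control of the intersections at
all earlier limit stages, which I have not attempted here.

\end{document}
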